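\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}[1]{F_\chi(#1)}
\newcommand{\Force}[1]{\mbox{\textsc{Force}$_\chi(#1)$}}
\newcommand{\UCOL}{\mathrm{U3COL}}
\newcommand{\USAT}{\mathrm{USAT}}
\newcommand{\NAE}{\mathrm{NAE}}

\title{A Short Proof of the Hardness of\\ the Forcing Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The forcing chromatic number $\F G$ is the least number of vertices whose
colors suffice to single out one optimal coloring of a graph $G$.
Harary, Slany, and Verbitsky proved that, for every $k\ge2$, deciding
whether $\F G\le k$ is US-hard, even for connected graphs. We derive this
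theorem from one observation. Glue $k+1$ copies of a non-bipartite graph
along an edge. The result has forcing chromatic number 2 if the graph is
uniquely 3-colorable, and more than $k$ otherwise, by the pigeonhole
principle. The same construction gives their coNP-hardness theorem for
3-chromatic graphs with $\F G\le3$. It also shows that, for $n$-vertex
graphs, approximating $\F G$ within a factor of $n^{1-\varepsilon}$ is
NP-hard.
\end{abstract}

\section{Introduction}\label{s:intro}

A \emph{proper $s$-coloring} of a graph $G$ gives each vertex one of $s$
available colors so that the ends of every edge get different colors.
The least $s$ for which this is possible is $\chi(G)$, and proper
$\chi(G)$-colorings are called \emph{optimal}. A set of vertices $D$ is
\emph{defining} for an optimal coloring $c$ if no other optimal coloring
agrees with $c$ on $D$. It is \emph{forcing} if it is defining for at least
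one optimal coloring. The \emph{forcing chromatic number} $\F G$ is the size
of a smallest forcing set. Each fixed $k$ gives a decision problem.

\smallskip
\Force{k}

\emph{Given:} a graph $G$.

\emph{Decide if:} $\F G\le k$.
\smallskip

\noindent
The main theorem of Harary, Slany, and Verbitsky \cite[Theorem 3.1]{HSV}
says that \Force{k} is hard for the class US whenever $k\ge2$, and that it
stays so on connected graphs. Our purpose is to give a simpler proof of this
statement in full.

Two colorings are \emph{equivalent} if a permutation of the colors turns one
into the other. Let $\UCOL$ be the set of graphs with $\chi(G)=3$ whose
optimal colorings are all equivalent. The proof in \cite{HSV} takes the
US-hardness of $\UCOL$ as known and continues with two reductions. The first
settles $k=2$. It passes to the Cartesian product $G\times K_3$ and examines
the possible forcing pairs there in three cases, one of which has three
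subcases. The second goes from $2$ to $k$ by attaching pendant paths, and
needs its own analysis of forcing sets.

We replace both by a single step, which is to glue $k+1$ copies of $G$ along
an edge. Any $k$ vertices leave some copy untouched outside that edge, and
this copy can be recolored unless $G\in\UCOL$. Thus we never have to ask
where a forcing set lies within a copy. The complete argument is
Lemma~\ref{lem:glue}. We also include a short proof that $\UCOL$ is US-hard,
so the only outside fact behind the theorem is the US-completeness of unique
satisfiability.

The second hardness result of \cite{HSV} is that \Force{2} is coNP-hard
even if $\F G\le3$ is promised and a proper 3-coloring is supplied. Its proof
there combines two graph products with a theorem of Greenwell and Lov\'asz
\cite{GLo}. Gluing gives this result too, in a stronger form: for every
$m\ge3$ it is hard to tell $\F G=2$ from $\F G=m$.

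\subsection*{Overview of previous related work}

\paragraph{Complexity of forcing sets.}
We know of no proof of the main theorem other than the one in \cite{HSV}.
Hatami and Maserrat \cite{HMa} showed that the problem becomes
$\Sigma_2^{\mathrm P}$-complete when $k$ is part of the input. One of their
reductions repeats a vertex of degree two $k+1$ times, so that an unwanted
coloring needs more than $k$ precolored vertices. We use the same counting
idea, but repeat the whole instance.

\paragraph{Glued graphs.}
Copies of the prism $K_3\times K_2$, glued at two non-adjacent vertices,
appear in \cite[Lemma 2.7]{HSV} as graphs with $\F G=2$ and many colorings.
Lau, Jeyaseeli, Shiu, and Arumugam \cite{LJSA}, who call $\F G$ the Sudoku
number, compute it for complete graphs glued along a clique. Their lower
bound uses the pigeonhole principle and a swap of two colors. Neither paper
uses gluing as a reduction.

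\paragraph{Unique colorability.}
The class US is due to Blass and Gurevich \cite{BGu}. A reduction from
satisfiability to 3-colorability that preserves the number of solutions is
given by Barbanchon \cite{Bar}. Creignou and Hermann \cite{CHe} reach the
counting of 3-colorings through not-all-equal constraints, as we do. The two
colorings of the prism are used in \cite{HSV} and, as we recall, in the
gadgets of \cite{Bar}. Lemma~\ref{lem:circuit} is therefore included for
completeness, and we claim no novelty for it.

\subsection*{Organization of the paper}

Section~\ref{s:back} fixes the terminology and proves that $\UCOL$ is
US-hard. The main theorem is proved in Section~\ref{s:lower}, which a reader
who accepts that fact can read at once (see Remark~\ref{rem:direct}).
Section~\ref{s:promise} treats the promise version and approximation.
Section~\ref{s:upper} recalls the upper bound, and Section~\ref{s:open}
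closes with some comments. Only Sections~\ref{s:back} and~\ref{s:lower} are
needed for the main theorem.

\section{Background}\label{s:back}

\subsection{Notions from complexity theory}

A language is in US if some polynomial-time nondeterministic Turing machine
has exactly one accepting path on its members and on no other words.
Hardness for a class refers to polynomial-time many-one reductions. For a
problem with a promise, every output of the reduction must satisfy the
promise. We use the fact that $\USAT$, the set of Boolean formulas with
exactly one satisfying assignment, is US-complete \cite{BGu}.

Any formula can be rewritten in polynomial time as a circuit that computes
the same function using only NAND gates $z=\neg(x\wedge y)$, where $x=y$ is
allowed. We call the inputs and gates of a circuit its \emph{wires}.

\subsection{Circuits as colorings}

Take $\mathbb Z_3$ as the set of colors, and write $+1$ for true and $-1$
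for false. The constraint $\NAE(x,y,z)$ says that the values of $x,y,z$ are
not all equal. If $f$ is false, then
\begin{equation}\label{eq:nand}
z=\neg(x\wedge y)\quad\mbox{iff}\quad
\NAE(x,z,f)\wedge\NAE(y,z,f)\wedge\NAE(x,y,z).
\end{equation}
Indeed, if $x$ and $y$ are both true, the first two constraints hold and the
third says that $z$ is false. Otherwise the first two say that $z$ is true,
and then the third holds.

Let $C$ be a NAND circuit with output wire $o$. Add an extra wire $f$, and
build a graph $G_C$ from the following parts:
\begin{itemize}
\item a triangle $t_0t_1t_2$;
\item for each wire $x$, a triangle $x_0x_1x_2$ and the three edges $x_it_i$;
\item for each constraint $\NAE(x,y,z)$ that \eqref{eq:nand} assigns to a
gate, a new vertex adjacent to $x_0$, $y_1$, and $z_2$;
\item the edges $f_0t_1$ and $o_0t_2$.
\end{itemize}
This graph is connected and $\chi(G_C)\ge3$. Call a proper 3-coloring $c$
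\emph{normal} if $c(t_i)=i$ for all $i$. Every proper 3-coloring is
equivalent to exactly one normal coloring.

\begin{lemma}\label{lem:circuit}
The normal colorings of $G_C$ correspond one-to-one to the satisfying
assignments of $C$. If an assignment gives a wire $x$ the value $\xi$, then
its coloring gives $x_i$ the color $i+\xi$. In particular, $G_C\in\UCOL$ iff
$C$ has exactly one satisfying assignment.
\end{lemma}

\begin{proof}
The only permutations of $\mathbb Z_3$ without fixed points are the shifts
$i\mapsto i\pm1$. Hence, once $c(t_i)=i$, the triangle of a wire $x$ can be
colored in exactly two ways, namely $c(x_i)=i+\xi$ with $\xi=\pm1$. Regard
$\xi$ as the value of $x$. The edges $f_0t_1$ and $o_0t_2$ then say that $f$
is false and $o$ is true.

Consider the neighbors $x_0,y_1,z_2$ of a constraint vertex. The neighbor
with index $i$ avoids color $i$, so the three cannot all have the same
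color. They have three different colors iff these colors form a shift, that
is, iff $x,y,z$ have equal values. So the constraint vertex has exactly one
available color if $\NAE(x,y,z)$ holds, and none otherwise.

By \eqref{eq:nand}, normal colorings thus correspond one-to-one to the
valuations of the wires in which $f$ is false, all gates are computed
correctly, and $o$ is true. There is one such valuation for each satisfying
assignment.
\end{proof}

\section{Complexity of $\F G$: The lower bound by gluing}\label{s:lower}

\begin{theorem}[\cite{HSV}]\label{thm:main}
Let $k\ge2$. Then \Force{k} is US-hard, even when restricted to connected
graphs.
\end{theorem}

Given a graph $G$ with a chosen edge $uv$, let $G^{(m)}$ be obtained from
$m$ disjoint copies of $G$ by merging all copies of $u$ into one vertex and
all copies of $v$ into another. If $G$ is connected, so is $G^{(m)}$.
A proper coloring of $G^{(m)}$ is simply a list of $m$ proper colorings of
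$G$ that agree on $u$ and $v$. In particular, $\chi(G^{(m)})=\chi(G)$.

\begin{lemma}\label{lem:glue}
Let $\chi(G)\ge3$. If $G\in\UCOL$, then $\F{G^{(m)}}=2$. Otherwise
$\F{G^{(m)}}\ge m$.
\end{lemma}

\begin{proof}
If $G\in\UCOL$, the colors of $u$ and $v$ determine the coloring of every
copy, so $\{u,v\}$ is forcing. One vertex is not enough, because the two
colors it does not have can be swapped.

Let $G\notin\UCOL$. Then every optimal coloring $c$ of $G$ has a
\emph{mate}, that is, a different optimal coloring that agrees with $c$ on
$u$ and $v$. If $\chi(G)=3$, take a coloring not equivalent to $c$ and
rename its colors to match $c$ on the edge $uv$. If $\chi(G)\ge4$, swap two
colors of $c$ other than $c(u)$ and $c(v)$.

Now take any optimal coloring of $G^{(m)}$ and any set $D$ of fewer than $m$
vertices. Some copy of $G$ has no vertex of $D$ outside $\{u,v\}$. Replacing
the coloring of this copy by a mate gives another optimal coloring that
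agrees with the first on $D$. Hence $D$ is not forcing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rewrite a given formula $\Phi$ as a NAND circuit $C$, and output the
connected graph $H=G_C^{(k+1)}$, glued along $t_0t_1$. This takes polynomial
time. By Lemmas~\ref{lem:circuit} and~\ref{lem:glue}, we have $\F H=2\le k$
if $\Phi\in\USAT$, and $\F H\ge k+1$ otherwise.
\end{proof}

\begin{remark}\label{rem:direct}
If the US-hardness of $\UCOL$ is granted, as it is in \cite{HSV}, then
Lemma~\ref{lem:glue} is the entire proof. A bipartite or disconnected graph
is not in $\UCOL$ and can be replaced by $K_4$. After that, map $G$ to
$G^{(k+1)}$, glued along any edge.
\end{remark}

\section{Hardness of \Force{2}: The promise version}\label{s:promise}

\begin{theorem}\label{thm:promise}
Given a formula $\Phi$ and an integer $m\ge3$, one can construct a connected
3-chromatic graph $H$ and a proper 3-coloring of it, in time polynomial in
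$m$ and the length of $\Phi$, such that
\[
\F H=
\begin{cases}
2&\mbox{if $\Phi$ is unsatisfiable,}\\
m&\mbox{if $\Phi$ is satisfiable.}
\end{cases}
\]
\end{theorem}

For $m=3$ this gives \cite[Theorem 4.1]{HSV}: the problem \Force{2} is
coNP-hard on graphs with $\F G\le3$ that come with a proper 3-coloring.

\begin{proof}
We add one known solution to $\Phi$ by the standard device of a switch
variable (cf.\ \cite{BGu,HMa}). Let $\bar x$ be the variables of $\Phi$, let
$y$ be a new variable, and let $C$ be a NAND circuit for
\[
(y\wedge\mbox{all of $\bar x$ are true})\ \vee\ (\neg y\wedge\Phi(\bar x))
\]
that contains a gate $z=\neg y$. The all-true assignment satisfies $C$, and
it is the only satisfying assignment in which $y$ is true. Let $c^*$ be the
corresponding normal coloring of $G_C$. Other satisfying assignments exist
iff $\Phi$ is satisfiable.

Put $H=G_C^{(m)}$, glued along $t_0t_1$, and color every copy by $c^*$. By
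Lemmas~\ref{lem:circuit} and~\ref{lem:glue}, we have $\F H=2$ if $\Phi$ is
unsatisfiable and $\F H\ge m$ otherwise. It remains to find a forcing set of
$m$ vertices. Take $y_0$ in the first copy, $z_2$ in the second, and $y_2$
in each of the others. Their colors are
\[
c^*(y_0)=1,\qquad c^*(z_2)=1,\qquad c^*(y_2)=0.
\]

Let $c$ be any proper 3-coloring of $H$ with these colors at these vertices.
All copies of $t_2$ have the same color, being adjacent to $t_0$ and $t_1$.
The edges $y_0t_0$ and $z_2t_2$ keep color 1 away from $t_0$ and $t_2$, so
$c(t_1)=1$. The edge $y_2t_2$ keeps color 0 away from $t_2$, so $c(t_0)=0$
and $c(t_2)=2$. Thus $c$ is normal on every copy. By
Lemma~\ref{lem:circuit}, each prescribed color now says that $y$ is true in
its copy (in the second copy, by saying that $z$ is false). Therefore $c$
equals $c^*$ on every copy.
\end{proof}

\begin{corollary}
Let $0<\varepsilon<1$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time
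algorithm computes, for every connected 3-chromatic graph $H$ on $n$
vertices, a number between $\F H$ and $n^{1-\varepsilon}\F H$.
\end{corollary}

\begin{proof}
In the construction above, let $G_C$ have $g\ge3$ vertices. Fix an integer
$d\ge2/\varepsilon$ and take $m=g^d$. Then $n\le g^{d+1}$, so
$2n^{1-\varepsilon}\le2g^{d-1}<m$. The computed number is therefore less
than $m$ iff $\Phi$ is unsatisfiable.
\end{proof}

\section{Complexity of \Force{k}: The upper bound}\label{s:upper}

To complete the picture, we recall why \Force{k} is not much harder than US.
The argument is that of \cite[Theorem 8.2]{HSV}, specialized to colorings.

\begin{proposition}[\cite{HSV}]
For each $k$, the problem \Force{k} has a polynomial-time disjunctive
truth-table reduction to a language in US. That is, from $G$ one can compute
a list of words such that $\F G\le k$ iff at least one of them is in that
language.
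\end{proposition}

\begin{proof}
List all triples $(G,s,p)$, where $1\le s\le|V(G)|$ and $p$ assigns colors
from $\{1,\dots,s\}$ to at most $k$ vertices. Let $a$ be the number of proper
$s$-colorings extending $p$, and let $b$ be the number of proper
$(s-1)$-colorings of $G$. A polynomial-time nondeterministic machine can
have exactly $a+2b$ accepting paths, so the triples with $a+2b=1$ form a
language in US. This equation holds iff $s=\chi(G)$ and $p$ has a unique
extension to an optimal coloring.
\end{proof}

\section{Concluding discussion and open questions}\label{s:open}

\noindent\textbf{1.}
It matters that the glued vertices are adjacent. An edge has only one proper
coloring up to renaming, so fixing its colors excludes no equivalence class
of colorings of $G$. Two non-adjacent vertices can exclude some, and this is
why the glued prisms of \cite[Lemma 2.7]{HSV} have a forcing pair although
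they have many colorings.

\smallskip\noindent\textbf{2.}
Our reductions do not close the gap between the two bounds. Is \Force{2}
complete for the class of languages that reduce disjunctively to US? They
also leave untouched the question from \cite{HSV} of whether some \Force{k}
is NP-hard under many-one reductions.

\end{document}
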